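\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{trace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\bew}{\noindent\underline{Proof.}\ }
\newcommand{\eb}{\phantom{zzz}\hfill{$\square $}\smallskip}

\begin{document}
\begin{center}
{\Large {\bf The extremal lattice $P_{48m}$ without a computer.}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\sc Abstract.}
{\small
Five congruences on six copies of $E_8$ define an even unimodular lattice
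of dimension 48 with an automorphism $\sigma $ of type $5-(8,16)-8$.
We prove by hand that its minimum is 6, which is the existence part of
Nebe's theorem on the lattice $P_{48m}$. We obtain the uniqueness part
only under the additional hypothesis that $\sigma $ commutes with a
fixed point free automorphism of order 5.
}

\section{Introduction}

Let $L$ be a lattice in Euclidean space and $L^{\#}$ its dual.
It is {\em even unimodular} if $L=L^{\#}$ and all norms $(x,x)$, $x\in L$,
are even. In dimension 48 the smallest non-zero norm of such a lattice,
its {\em minimum}, is at most 6, and $L$ is called {\em extremal} if the
minimum equals 6. An automorphism $\sigma $ of order 5 has
{\em type} $5-(8,16)-8$ if its fixed lattice $K$ has dimension 16 and the
sum of $K$ and its orthogonal lattice has index $5^8$ in $L$.
The second condition is equivalent to $\det (K)=5^8$.

Nebe \cite{P48m} proved that exactly one extremal lattice, $P_{48m}$, has
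such an automorphism. She enumerates a genus of 207 Hermitian lattices to
find the orthogonal lattice of $K$, and then runs a long computer search
through the ways of gluing it to $K$. Existence and uniqueness both come
out of this search, and I know of no other proof of either.
This note proves the following.

\begin{theorem}\label{main}
\begin{itemize}
\item[(a)] The lattice $L$ of Definition \ref{defL} is an extremal even
unimodular lattice of dimension $48$ with an automorphism of type
$5-(8,16)-8$.
\item[(b)] Up to isometry, $L$ is the only extremal even unimodular lattice
of dimension $48$ in which an automorphism of this type commutes with an
automorphism of order $5$ that fixes no non-zero vector.
\end{itemize}
\end{theorem}

Part (a) is the full existence statement of \cite{P48m}. Its proof needs
only arithmetic modulo 5 and the classical facts on theta series of
level one. {\em Part (b) is weaker than the uniqueness statement of}
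\cite{P48m}, which does not assume the second automorphism.
I have not been able to remove this hypothesis, so unconditional
uniqueness still rests on Nebe's computation. The proof of (b) quotes the
earlier determination of the possible fixed lattices in \cite{DIM48} and
\cite{BaVe}. Neither proof uses a result of \cite{P48m}.

The construction was suggested by the symmetries of $P_{48m}$ reported in
\cite{P48m}, and the strategy of gluing along an automorphism comes from
there and from \cite{DIM48}. Codes over $E_8/pE_8$ were used by Quebbemann
\cite{Que} to build extremal lattices; our code is a twisted chain of
Reed--Solomon codes. The model of $E_8$ over $\Z[\zeta _5]$ is classical
\cite[Chapter 5]{Ebeling}. Controlling short vectors by power sums is
familiar from Craig's lattices \cite[Chapter 8]{SPLAG}, and the use of a
harmonic polynomial of degree 2 is Venkov's method
\cite[Chapter 18]{SPLAG}.

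\section{The lattice $E_8$ modulo 5}

Let $\zeta $ be a primitive fifth root of unity and $\OO :=\Z[\zeta ]$. Put
$$\sqrt{5}=\zeta -\zeta^2-\zeta^3+\zeta^4,\quad
\tau :=\tfrac{1+\sqrt5}{2},\quad
\delta :=\zeta -\zeta^{-1},\quad z:=(\sqrt5-2)\delta .$$
Then $z$ generates the prime ideal over 5, $\overline{z}=-z$, and
$R:=\OO/5\OO =\F_5[z]/(z^4)$. This generator is chosen so that
\begin{equation}\label{exp}
\zeta ^k\equiv \sum _{n=0}^4 \frac{(kz)^n}{n!} \pmod{z^5}.
\end{equation}
Indeed $T\mapsto \zeta $ identifies the augmentation ideal of
$\Z[T]/(T^5-1)$ with $z\OO $, where $z$ corresponds to
$2(T^2-T^{-2})-(T-T^{-1})$. The isomorphism
$\F_5[T]/(T^5-1)\to \F_5[Z]/(Z^5)$, $T\mapsto \exp (Z)$, sends this element
to $Z$. In particular $\sqrt5\equiv 2z^2$ modulo $z^5$, and the Galois
automorphism $\zeta \mapsto \zeta ^k$ maps $z$ to $kz$ modulo $z^5$.

We use the form $(x,x'):=\frac15 \trace (x\overline{x'})$ on $\OO $ and on
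its orthogonal powers, and write $t(x):=\frac12 (x,x)$. Then
$z\OO =\{ \sum \xi _k\zeta ^k \mid \sum \xi _k=0\} $ is the root lattice
$A_4$, and
$$E:=\{ (x,y)\in \OO^2 \mid x+2y\in z\OO \} $$
is even and unimodular, so $E\cong E_8$. A congruence between vectors of $E$
modulo $z^k$ means modulo $z^kE$.
Let $i\in \Z_5$ satisfy $i^2=-1$ and $i\equiv 2 \pmod 5$. The coordinates
$$P:=(x+iy)/z,\qquad Q:=x-iy$$
identify $\Z_5\otimes E$ with $\Z_5[\zeta ]^2$, and $W:=E/5E$ with $R^2$.
We write $[P,Q]$ for a vector in these coordinates. The Hermitian form becomes
\begin{equation}\label{herm}
x\overline{x'}+y\overline{y'}=
\tfrac{z}{2}\,(P\overline{Q'}-Q\overline{P'}).
\end{equation}

We need three matrices acting on the columns $(x,y)^{tr}$:
$$\theta :=\frac1\delta \begin{pmatrix}\tau^2&-2\\-2&-\tau^2\end{pmatrix},\quad
g:=\frac1\delta \begin{pmatrix}1&-\tau\\-\tau&-1\end{pmatrix},\quad
j:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
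Let $\varphi $ apply $\zeta \mapsto \zeta ^2$ to $x$ and $y$, and put
$\omega :=(\theta -1)/2$ and $\gamma :=g\varphi $.

\begin{lemma}\label{sym}
The map $\theta $ is skew-adjoint with $\theta ^2=-3$, and
$g,j,\omega ,\gamma \in \Aut (E)$. On $W$ we have
$$\theta [P,Q]=[3(1-z^2)Q,\,-(1+z^2)P],$$
$$g[P,Q]=[-Q,P],\qquad j[P,Q]=[2P,-2Q].$$
The group $\langle \omega ,\gamma \rangle $ commutes with $\theta $ and is
transitive on the non-zero vectors of $E/zE$.
\end{lemma}

\bew
For $\alpha ,\beta \in \Z[\tau ]$ the matrix
$\frac1\delta \left(\begin{smallmatrix}\alpha&\beta\\ \beta&-\alpha
\end{smallmatrix}\right)$ is skew-adjoint and acts by
$$[P,Q]\mapsto \Big[ \frac{\alpha +i\beta }{z\delta }\,Q,\
(\alpha -i\beta )(\sqrt5-2)P\Big] .$$
Its square is the product $(\alpha ^2+\beta ^2)/\delta ^2$ of the two
coefficients. As $\delta ^2=-1-\tau ^2$, this is $-3$ for $\theta $ and $-1$
for $g$. In $R$ we have $\tau =3+z^2$, so the second coefficient is
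$-(1+z^2)$ for $\theta $ and $1$ for $g$. Hence the first one is a 5-adic unit
too, both maps preserve $E$, and they act as stated. The case of $j$ is
immediate. Since $\tau ^2-\delta =2+2\zeta ^{-1}$, also $\omega $ preserves
$E$; it is an isometry of order 3.

From $\varphi (\tau )=-1/\tau $ and $\varphi (\delta )=\delta /\tau $ we get
$\theta +\theta '=2\tau g$ for $\theta ':=\varphi \theta \varphi ^{-1}$.
As $\theta ^2=\theta '^2$, this gives $g\theta '=\theta g$, so $\gamma $
commutes with $\theta $. Finally $E/zE$ is a line over
$\F_5[\theta ]=\F_{25}$. On it $\omega $ has order 3, and $\gamma $ is the map
$[P,Q]\mapsto [-Q,2P]$, which is the scalar $-2\theta $ of order 8.
\eb

\begin{defn}
A vector of $E$ is {\em normalized} if $P\equiv 1 \pmod{z^2}$ and
$Q\equiv 0 \pmod z$. Its {\em invariants} $s,m,u,v\in \F_5$ are given by
$$P\equiv 1+uz^2+vz^3 \pmod{z^4},\qquad Q\equiv sz+mz^2 \pmod{z^3}.$$
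\end{defn}

\begin{lemma}\label{short}
(a) Non-zero vectors of $zE$, $z^2E$, $z^3E$, $z^4E$ have
$t\geq 2$, $5$, $10$, $25$, respectively.

(b) Let $\epsilon =\pm 1$. The following table gives the invariants of all
normalized vectors with $t\leq 2$, and of those with $t=3$ for which
$s=\pm 2$, or $s=\pm 1$ and $m\neq 0$. All its entries occur.
$$\begin{array}{|c|c|c|c|c|}
\hline
s & t & m & u & v \\ \hline \hline
\epsilon & 1,2 & 0 & -\epsilon t & 0 \\
\epsilon & 3 & m^2=-\epsilon & \mbox{any} & m(u-2\epsilon )^2 \\ \hline
0 & 2 & \mbox{any} & 3m^2 & m \\ \hline
2\epsilon & 2 & \mbox{any} & -m^2-\epsilon & -\epsilon m^3 \\
2\epsilon & 3 & \mbox{any} & -m^2 & -\epsilon m^3+2m \\
2\epsilon & 3 & \mbox{any} & -m^2+2\epsilon & -\epsilon m^3-2m \\ \hline
\end{array}$$
\end{lemma}

\bew
For $x\in A_4$ write $x\equiv x_1z+\ldots +x_4z^4 \pmod{z^5}$ with
$x_n\in \F_5$. Up to Galois conjugation and powers of $\zeta $, the vectors of
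$A_4$ with $t=1,2$ are
$$\delta \equiv 2z(1-4z^2),\qquad
\zeta +\zeta^2-\zeta^3-\zeta^4\equiv z(1-2z^2),\qquad \sqrt5\equiv 2z^2 .$$
So such a vector is either $\pm \sqrt5\zeta ^k$, with $x_1=0$ and $t=2$, or it
is congruent to $\lambda \zeta ^kz(1-t\lambda ^2z^2)$ with
$\lambda \in \F_5^*$. In the second case $t\in \{1,2\}$, $x_1\neq 0$ and $x_2$
can be prescribed freely, and by (\ref{exp})
$$x_3=(3x_2^2-t)/x_1,\qquad x_4=x_1^2(x_2^3-tx_2).$$
For $(x,y)\in A_4\perp A_4$ we have $P=\sum _n(x_n+2y_n)z^{n-1}$ in $R$.
Therefore the sublattice $zE$ of $A_4\perp A_4$ contains no root.
Together with $z^2E=\sqrt5E$ this proves (a).

The normalized vectors are the $(x,y)\in A_4\perp A_4$ with
$x_1=3(s+1)$, $y_1=s-1$, $x_2=3m$, $y_2=m$. They have $u=x_3+2y_3$ and
$v=x_4+2y_4$. In all cases of (b) both $t(x)$ and $t(y)$ are at most 2, so
\begin{align*}
x_3&=-\frac{m^2+2t(x)}{s+1}, & x_4&=3(s+1)^2(m^3+t(x)m) && (s\neq -1),\\
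2y_3&=\frac{m^2-2t(y)}{s-1}, & 2y_4&=2(s-1)^2(m^3-t(y)m) && (s\neq 1).
\end{align*}
For $s\neq \pm1$ both $x$ and $y$ are non-zero, and we get the last four rows.
The first row is the case $x=0$ or $y=0$. In the second row one of $x,y$ is a
root and the other is $\pm \sqrt5\zeta ^k$. For $s=1$ this gives $m=\pm 2$,
$u=2+2mk$, $v=mk^2$, and for $s=-1$ it gives $m=\pm 1$, $u=-2+3mk$, $v=-mk^2$.
\eb

\section{The lattice and its minimum}

We write the elements of $E^6$ as $w=(w_1,w_2,w_3,w_4;w_0,w_{\infty })$.
In this section $a$ runs through $\F_5^*=\{1,2,3,4\}$.

\begin{defn}\label{defL}
Let $L$ be the lattice of all $w\in E^6$ satisfying
\begin{align}
\textstyle\sum _a(1+a^3\theta z^2)w_a+2w_0-2\theta w_{\infty }
 &\equiv 0 \pmod{z^4}, \tag{C1}\\
\textstyle\sum _a(a+\theta z^2)w_a&\equiv 0 \pmod{z^3}, \tag{C2}\\
\textstyle\sum _a a^2w_a&\equiv 0 \pmod{z^2}, \tag{C3}\\
\textstyle\sum _a a^3w_a&\equiv 0 \pmod{z}, \tag{C4}\\
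\theta w_0-w_{\infty }&\equiv 0 \pmod{z^2}, \tag{C5}
\end{align}
equipped with the form $\frac15 (\ ,\ )$. Let $\sigma $ multiply $w_a$ by
$\zeta ^a$ and fix $w_0$ and $w_{\infty }$.
\end{defn}

The norm of $w\in L$ is $\frac25 t(w)$, where
$$t(w)=t_I+t_K,\qquad t_I:=\sum _a t(w_a),\qquad
t_K:=t(w_0)+t(w_{\infty }).$$

\begin{proposition}\label{unimod}
The lattice $L$ is even and unimodular, and $\sigma $ is an automorphism of
type $5-(8,16)-8$. Further automorphisms are $\zeta $ and $\omega $, acting on
all six coordinates, and
$\Gamma :(w_a;w_0,w_{\infty })\mapsto
(\gamma w_{-a};\gamma w_0,\gamma w_{\infty })$.
\end{proposition}

\bew
The code $C:=L/5E^6\leq W^6$ is the kernel of the $5\times 6$ matrix
$$H:=\left( \begin{array}{c|cc}
1+a^3\theta z^2 & 2 & -2\theta \\
(az)^k(1+a^3\theta z^2) & 0 & 0 \\
0 & z^2\theta & -z^2 \end{array}\right) \qquad (k=1,2,3).$$
Its adjoint $H^*$ is obtained by transposing and changing the signs of $z$ and
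$\theta $. We have $HH^*=0$, because $(1+a^3\theta z^2)(1-a^3\theta z^2)=1$,
$\sum _a a^k=0$ for $k=1,2,3$, and $4+4-4\theta ^2=20$. So $C^{\perp }$, which
is the image of $H^*$, lies in $C$. The left hand sides of (C1)--(C5) are
linearly independent modulo $z$, so $L$ has index $25^{4+3+2+1+2}=5^{24}$ in
$E^6$. Hence $C=C^{\perp }$ and $L$ is unimodular. It is even because $E$ is.

By (\ref{exp}), composing with $\sigma $ only adds to each of the first four
rows of $H$ a combination of the later ones, so $\sigma $ preserves $L$.
The fixed lattice $K$ is given by $w_a=0$, $w_{\infty }\in z^2E$ and
$w_0\equiv \theta w_{\infty } \pmod{z^4}$. It has index $5^{12}$ in $E^2$ and
hence determinant $5^{24}/5^{16}=5^8$. The last assertion holds because
$\zeta ,\omega ,\gamma $ commute with $\theta $, and $\gamma z^2=-z^2\gamma $
on $W$.
\eb

\begin{proposition}\label{key}
There is no non-zero $w\in L$ with $t(w)\leq 10$ and $t_I\leq 6$.
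\end{proposition}

\bew
Let $w$ be such a vector. By (C2), (C3), (C4) there are $e,f\in E$ with
$w_a\equiv e+azf \pmod{z^2}$. Then (C1) and (C5) give $w_0\equiv 2e$ and
$w_{\infty }\equiv 2\theta e$ modulo $z^2$.

\smallskip\noindent
{\bf (A)} {\em Assume that all $w_a$, and hence all six coordinates, lie in
$z^2E$.}
A single non-zero coordinate would lie in $z^4E$ by (C1). So by Lemma
\ref{short} (a) there are exactly two, each of them $\sqrt5$ times a root and
not in $z^3E$. By (C1) and (C2) neither is one of the $w_a$. Now (C1) yields a
root $\rho $ such that $\theta \rho $ is congruent to a root modulo $z^2$.
Applying $\omega ,\gamma $ and $\zeta $ we may take $\rho $ normalized, so
$s=\pm1$. Then $g\theta \rho \equiv [1,3sz] \pmod{z^2}$ is congruent to a
root, contradicting the table.

\smallskip\noindent
{\bf (B)} {\em Assume that $e\in zE$, but some $w_a\notin z^2E$.}
Then at least three of the $w_a$ are non-zero vectors of $zE$. As $t_I\leq 6$,
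these have $t=2$, and the fourth, say $w_b$, is 0. So
$w_a\equiv (a-b)zf \pmod{z^2}$, and by Lemma \ref{sym} we may assume
$f\equiv [\lambda ,0] \pmod z$ with $\lambda \neq 0$. For $a\neq b$ the vector
$w_a$ then has $x_1=y_1=0$ and $x_2+2y_2=(a-b)\lambda $. It is therefore
$(\pm \sqrt5\zeta ^k,0)$ if $(a-b)\lambda =\pm 2$, and
$(0,\pm \sqrt5\zeta ^k)$ if $(a-b)\lambda =\pm 1$. One of these two shapes
occurs exactly once. So $\sum _a aw_a\notin z^3E$, contradicting (C2).

\smallskip\noindent
{\bf (C)} {\em Assume that $e\notin zE$.}
With $\omega $ and $\Gamma $ we arrange $e\equiv [1,0] \pmod z$, and with
$\zeta $ and $\sigma $ we then normalize all $w_a$. So there are
$r,s\in \F_5$ with $e\equiv [1,sz] \pmod{z^2}$ and $f\equiv [0,r] \pmod z$,
and the invariants $s_a,m_a,u_a,v_a$ of $w_a$ satisfy $s_a=s+ra$. Write
$$w_0=jw',\qquad w_{\infty }=-gjw''.$$
Then $t_K=t(w')+t(w'')$. By Lemma \ref{sym} the vectors $w'=[P',Q']$ and
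$w''=[P'',Q'']$ are normalized, with $s'=-s$ and $s''=2s$, and in $W$
$$2w_0=[-P',Q'],\qquad
-2\theta w_{\infty }=[2(1-z^2)P'',(1+z^2)Q''].$$
Moreover $\sum _a\theta z^2w_a\equiv [0,z^2] \pmod{z^3}$ and
$\sum _a a^3\theta z^2w_a\equiv [2rz^3,0] \pmod{z^4}$. So (C2) says
\begin{equation}\label{eqI}
\sum _a am_a=-1,\qquad \sum _a au_a=0.
\end{equation}
Put $M:=\sum _a m_a$, $U:=\sum _a u_a$ and $V:=2r+\sum _a v_a$.
Apart from the coefficient of $z^3$ in $Q$, the congruence (C1) says
\begin{equation}\label{eqK}
M+m'+m''=0,\qquad U-u'+2u''=2,\qquad V-v'+2v''=0.
\end{equation}

If $r=0$, then $t_I\leq 6$ forces $s=\pm1$. Some $m_a$ is non-zero by
(\ref{eqI}), so this $w_a$ has $t=3$ and the other three have $t=1$.

If $r\neq 0$, then the $s_a$ run through $\F_5\setminus \{s\}$. The smallest
values of $t$ for the invariants $0,\pm1,\pm2$ add up to $2+1+1+2+2=8$. Hence
$s\in \{0,\pm2\}$, and $t(w_a)$ is 1 for $s_a=\pm1$ and 2 otherwise.
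Multiplying (\ref{eqI}) by $r$ we get
\begin{equation}\label{eqr}
\sum _a(s_a-s)u_a=0,\qquad V=\sum _a\big( v_a-2(s_a-s)m_a\big) .
\end{equation}
In both cases $t_I=6$, so $t(w')+t(w'')\leq 4$. Three possibilities remain,
and the table excludes each of them.

\smallskip
(i) {\em $r=0$ and $s=\epsilon $.} By (\ref{eqI}) all four $u_a$ equal
$-\epsilon $, so $M^2=-\epsilon $ and $V=-M$. As $s''=2\epsilon $, we have
$t(w')\leq 2$, so $m'=v'=0$ and $m''=-M$. Then $v''\in \{-M,M,2M\}$, and
$V+2v''\neq 0$ contradicts (\ref{eqK}).

\smallskip
(ii) {\em $r\neq 0$ and $s=2\epsilon $.} Let $p$ and $q$ be the values of $m_a$
at $s_a=0$ and $s_a=-2\epsilon $. The first sum in (\ref{eqr}) is
$4-\epsilon (p^2+q^2)$. So one of $p,q$ is 0, the other is $M$, and
$M^2=-\epsilon $. From $U=3p^2-q^2+\epsilon $ and
$V=(1-\epsilon )p+\epsilon q^3-2\epsilon q$ we find
$$\begin{array}{c|cc}
(U,V) & q=0 & p=0 \\ \hline
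\epsilon =1 & (-2,0) & (2,2M) \\
\epsilon =-1 & (2,2M) & (-2,M)
\end{array}$$
Now $s'=-2\epsilon $ and $s''=-\epsilon $, so $t(w'')\leq 2$ and $m''=v''=0$.
Hence $m'=-M$ and $V=v'\in \{M,3M,-M\}$. This leaves only $\epsilon =-1$,
$(U,V)=(-2,M)$ and $t(w')=2$. But then $u'=-2$, and
$U-u'+2u''=-2t(w'')\neq 2$.

\smallskip
(iii) {\em $r\neq 0$ and $s=0$.} Let $p$ and $q$ be the values of $m_a$ at
$s_a=2$ and $s_a=-2$. The first sum in (\ref{eqr}) is $2(q^2-p^2)-1$, so
$p=\pm1$, $q=\pm2$, and $(M,U,V)=(p+q,0,3q)$. Both $w'$ and $w''$ belong to the
third row of the table. The first and last equation of (\ref{eqK}) give
$m'=p+2q$ and $m''=2(q-p)$, and the middle one becomes
\begin{equation}\label{conic}
p^2+2q^2=2-U.
\end{equation}
The left hand side is 4 and the right hand side is 2.
\eb

\noindent\underline{Proof of Theorem \ref{main} (a).}\
By Proposition \ref{key}, $L$ has no vector of norm 2, and each vector of
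norm 4 has $t_I\geq 7$ and $t_K\leq 3$. The quadratic polynomial $t_I-2t_K$ is
harmonic, since $t_I$ and $t_K$ involve 32 and 16 dimensions. The theta series
of $L$ weighted by this polynomial is therefore a modular form of weight 26 for
$\SL_2(\Z)$ \cite[Chapter 3]{Ebeling}. It vanishes to order at least 2 at
infinity, so it is $\Delta ^2$ times a form of weight 2, hence zero.
Thus $t_I-2t_K$ sums to 0 over the vectors of norm 4. It is positive on each of
them, so there are none. Proposition \ref{unimod} gives the rest.
\eb

\begin{remark}
The group $\langle \zeta ,\sigma \rangle \leq \Aut (L)$ has order $25$.
By \cite[Section 3.2]{DIM48} the automorphism groups of the three earlier
extremal lattices $P_{48p}$, $P_{48q}$, $P_{48n}$ have orders $72864$,
$103776$, $524160$. None is divisible by $25$, so $L$ is a fourth one.
\end{remark}

\section{Two commuting automorphisms of order 5}

In $L$ the automorphism $\sigma $ commutes with the fixed point free
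automorphism $\zeta $. To show that this characterizes $L$ we use the following
result of \cite[Section 4.1]{DIM48}, whose last case rests on
\cite[Theorem 8.1]{BaVe}.
\begin{quote}
Let $F\neq \{0\}$ be the fixed lattice of an automorphism of order 5 of an
extremal even unimodular lattice of dimension 48. Then $\dim (F)\geq 8$.
If $\dim (F)=8$, then $F\cong \sqrt5E_8$. If $\dim (F)=16$, then $F$ is the
lattice $[2.\Alt_{10}]_{16}$ of \cite{NePl}, with automorphism group
$2.\Alt _{10}$.
\end{quote}
Both $2.\Alt_{10}$ and $\Aut (E_8)$ have two conjugacy classes of elements of
order 5 (see \cite{Carter} for $E_8$). Both contain $C_5\times C_5$, which
cannot act freely on the non-zero vectors. So in each group the fixed point
free elements of order 5 are conjugate, and each of the two lattices has only
one structure as an $\OO $-lattice, up to isometry.

For $\kappa \in \F_5$ and a matrix
$B=\left(\begin{smallmatrix}d&b\\c&-d\end{smallmatrix}\right)$ over $\F_5$,
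acting on the coordinates $[P,Q]$, define $L(B,\kappa )$ by replacing
$2w_0-2\theta w_{\infty }$ in (C1) with
$$(1+z^2B+\kappa z^3)(2w_0-2\theta w_{\infty }).$$
Then $L=L(0,0)$, and Theorem \ref{main} (b) follows from the next two
propositions.

\begin{proposition}
Let $\Lambda $ be an extremal even unimodular lattice of dimension $48$ in
which an automorphism $\sigma $ of type $5-(8,16)-8$ commutes with a fixed
point free automorphism $\zeta $ of order $5$. Then
$\Lambda \cong L(B,\kappa )$ for some $B$ and $\kappa $.
\end{proposition}

\bew
{\bf (A)} {\em The eigenlattices.}
Let $K\leq L$ be as before. Its dual is the projection of $L$ to the last two
coordinates. Comparing indices shows that $K^{\#}$ consists of all
$(w_0,w_{\infty })\in E^2$ satisfying (C5). The map
$(w_0,w_{\infty })\mapsto 2w_0-2\theta w_{\infty }$ identifies $K^{\#}/K$ with
$W$. It respects the forms $(\ ,\ )$ modulo 5, because its inverse is
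$e\mapsto (2e,2\theta e)$.

For $a\in \F_5$ let $\Lambda _a$ be the fixed lattice of $\sigma \zeta ^{-a}$.
Then $\Lambda _0\cong K$ as $\OO $-lattices. If $\Lambda _n=\{0\}$ for some
$n\neq 0$, then $\prod _{a\neq 0,n}(\sigma -\zeta ^a)$ maps $\Lambda $ into
$\Lambda _0$. This gives $z^3K^{\#}\subseteq K$, which is false. So the other
four $\Lambda _a$ have dimension 8 and are copies of
$(5E,\frac15(\ ,\ ))$. Hence $C:=\Lambda /\bigoplus _a\Lambda _a$ is a
self-dual $R$-submodule of $W^5$. It is invariant under
$\sigma =\diag (\zeta ^a)$, and so under $\log \sigma =\diag (az)$.

\smallskip\noindent
{\bf (B)} {\em The code.}
The code $C$ projects onto its coordinate $a=0$, which is a free $R$-module.
Choose a linear section $e\mapsto (S_ae)_{a\in \F_5}$ with $S_0=1$. Then $C$
contains $(S_aF(az))_a$ for every polynomial $F$ with coefficients in $W$.
Self-duality gives $\sum _a(az)^kH_a=0$ for $H_a:=S_a^*S_a$ and
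$0\leq k\leq 3$. If we write $H_a$ as a polynomial of degree $\leq 4$ in $a$,
this says that the coefficient of $a^n$ is divisible by $z^n$. So $H_a$ is a
polynomial in $az$ with constant term 1, and so is the finite binomial series
$H_a^{-1/2}$. Replacing $S_a$ by $S_aH_a^{-1/2}$ makes all $S_a$ unitary. The
words above number $25^{4+3+2+1}=|C|$, so they exhaust $C=C^{\perp }$.
With $X_a:=S_a^{-1}$ we obtain
$$C=\Big\{ (w_a)\in W^5 \ \Big| \ \sum _{a\in \F_5}(az)^kX_aw_a=0
\mbox{ for } 0\leq k\leq 3\Big\} .$$

\smallskip\noindent
{\bf (C)} {\em Normal form of the $X_a$.}
By (\ref{herm}) the adjoint of $X\in R^{2\times 2}$ is the adjugate of
$\overline{X}$. So a unitary $X$ is congruent modulo $z^2$ to an element of
$\langle \zeta \rangle \times \SL_2(\F_5)$. The unitary $X\equiv 1 \pmod{z^2}$
are the $1+z^2B+\kappa z^3$ with $B,\kappa $ as above.

The group $G$ of $\OO $-linear automorphisms of $E$ induces all of
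$\langle \zeta \rangle \times \SL_2(\F_5)$ modulo $z^2$. Indeed it contains
$\zeta $, and the maps $\omega $ and $(x,y)\mapsto (\zeta x,\zeta ^{-1}y)$ have
orders 3 and 5 on $E/zE$. The same holds for the $\OO $-linear automorphisms of
$K$ acting on $K^{\#}/K=W$. For given $X\in G$, choose $X'\in G$ congruent to
the unitary map $\theta X\theta ^{-1}$ modulo $z^2$. Then $(X,X')$ preserves
$K^{\#}$ and induces $X$ modulo $z^2$.

We may therefore assume $X_a=1+z^2B_a+\kappa _az^3$ for all $a$. The code does
not change if we subtract from $B_a$ a quadratic polynomial in $a$, and from
$\kappa _a$ a cubic one, as this multiplies $X_a$ from the left by an
invertible polynomial in $az$. Every function on $\F_5^*$ is a polynomial of
degree $\leq 3$, so we reach
$$X_0=1+z^2B+\kappa z^3,\qquad X_a=1+a^3z^2A\quad (a\neq 0),$$
with $\trace (A)=0$. Applying one element of $G$ to all five summands, we can
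still conjugate $A$ by $\SL_2(\F_5)$.

\smallskip\noindent
{\bf (D)} {\em The matrix $A$.}
Suppose that $A$ has an eigenvalue $\lambda \in \F_5$, without loss of
generality with eigenvector $[1,0]$. Take normalized $w_1,\ldots ,w_4$ with
$s=1$, where $t(w_a)=2$ if $a=-\lambda $ and $t(w_a)=1$ otherwise. Then
$\sum au_a=\lambda $, so the equations of $C$ with $k\geq 1$ hold, and these
vectors extend to some $w\in \Lambda $ with $t_I\leq 5$. But
$$t((1-\sigma )w)+t((1-\sigma ^2)w)=5t_I\leq 25,$$
whereas non-zero vectors of $\Lambda $ have $t\geq 15$.

So $A^2$ is a non-square scalar, and $A$ is conjugate under $\SL_2(\F_5)$ to
$\lambda \theta $ modulo $z^2$ for some $\lambda \in \F_5^*$. Renumbering the
summands by $a\mapsto a/\lambda $ makes $\lambda =1$.
\eb

\begin{proposition}
If $L(B,\kappa )$ is extremal, then $B=0$ and $\kappa =0$.
\end{proposition}

\bew
The isometries $\omega $ and $\Gamma $ replace $(B,\kappa )$ by
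$(\omega B\omega ^{-1},\kappa )$ and $(-\theta B\theta ^{-1},3\kappa )$, where
$\theta =\left(\begin{smallmatrix}0&3\\-1&0\end{smallmatrix}\right)$ and
$\omega $ are read modulo $z^2$. So $\Gamma $ acts by
$(b,c,d,\kappa )\mapsto (3c,2b,d,3\kappa )$.

Part (C) of the proof of Proposition \ref{key} carries over to $L(B,\kappa )$.
As $2w_0-2\theta w_{\infty }\equiv [1,sz] \pmod{z^2}$, one only has to replace
$(M,U,V)$ in (\ref{eqK}) by
$$(M+c,\ U+d,\ V+bs+\kappa ).$$
Conversely, normalized vectors with $s_a=s+ra$, $s'=-s$, $s''=2s$ and
$t(w)=10$ that satisfy (\ref{eqI}) and these modified equations give a lattice
vector of norm 4. Indeed, the one remaining coefficient of (C1) can be
corrected by adding to $w_1$ a vector congruent to $[0,\lambda z^3]$ modulo
$z^4$. By (\ref{herm}) this changes $t(w)$ modulo 5 by a non-zero constant
times $\lambda $. Since $t$ is divisible by 5 on the lattice, $\lambda =0$.

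All four sign choices in case (iii) satisfy (\ref{eqI}), with
$r=2(q-p)\neq 0$. So (\ref{conic}) shows that
\begin{equation}\label{test}
(p+c+3\kappa )^2+2(q+2\kappa )^2\neq 2-d \qquad
\mbox{for } p=\pm1,\ q=\pm2 .
\end{equation}

Suppose that $\kappa \neq 0$. Using $\Gamma $ we may assume $\kappa =1$, and
by $\Gamma ^2$ the condition (\ref{test}) also holds for $\kappa =-1$. Together
they say $(c+k)^2\notin \{-d,2-d\}$ for all $k\neq 0$. If $c\neq 0$, then $-d$
and $2-d$ are both non-squares, which is impossible in $\F_5$. So $c=0$ for
each of the three matrices $\omega ^kB\omega ^{-k}$. Thus $B$ has three
eigenlines, and $B=0$. Then $L(0,2)$ is extremal as well, and $p=-1$, $q=2$
violates (\ref{test}).

Hence $\kappa =0$, and (\ref{test}) excludes
\begin{equation}\label{ex1}
d=0,\ c\neq 0;\qquad d=3,\ c\in \{0,\pm2\};\qquad d=4,\ c=\pm1 .
\end{equation}
Write $B=\beta \theta +\mu \diag (1,-1)$ with $\beta \in \F_5$ and
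$\mu \in \F_5[\theta ]$. Conjugation by $\omega $ multiplies $\mu $ by
$\omega ^2$, so we may assume $\mu \in \F_5\theta $ or $\mu \in \F_5^*$.
In the first case $d=0$, and (\ref{ex1}), applied before and after $\Gamma $,
gives $c=b=0$ as claimed.

In the second case $d\neq 0$ and $b=2c$, and $\Gamma $ changes the sign of $c$.
Take the solution $s=-2$, $r=1$, $(M,U,V)=(1,-2,1)$ of (\ref{eqI}) from case
(ii). Here $s'=2$, $s''=1$, and the modified equations read
$$c=-1-m',\qquad d=u'+2t(w'')-1,\qquad v'=-m'.$$
The last one holds for $t(w')=t(w'')=2$ and $m'\in \{0,\pm1\}$, which excludes
$(c,d)=(-1,2),(-2,1),(0,1)$. It also holds for $t(w')=3$, $t(w'')=1$ and
$m'=0$, which excludes $(c,d)=(-1,1),(-1,3)$. With $c\mapsto -c$ and
(\ref{ex1}) this leaves only $d\in \{2,4\}$ and $c\in \{0,\pm2\}$.
Conjugation by $\omega ^{\pm1}$ replaces $(c,d)$ by $(c\mp 2d,2d)$, and in each
remaining case one of these two pairs is listed in (\ref{ex1}).
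So the second case does not occur.
\eb

\begin{remark}
By \cite{P48m} the lattice $L$ is $P_{48m}$. To recover the full theorem of
\cite{P48m} from Theorem \ref{main}, one would have to show directly that every
automorphism of type $5-(8,16)-8$ of an extremal lattice commutes with a fixed
point free automorphism of order $5$. This is not proved here.
\end{remark}

\end{document}
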